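\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Cayley}{{\rm Cayley}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}

\title{Ricci-flat graphs and the Milnor conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fundamental groups of Ricci-flat graphs of bounded degree,
in the sense of Lin, Lu and Yau: they are exactly the finitely generated
virtually abelian groups. Here the cycles of length at most five are filled
in, and the graphs may be finite or infinite. The same answer holds for
nonnegative Ricci curvature. Thus Milnor's finite generation conjecture, which
is false for manifolds, is true for graphs. The rank of the group is at most
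half the minimum degree. We also prove that an infinite triangle-free graph of
bounded degree and nonnegative curvature has volume growth of exact order
$r^k$ for an integer $k$, and that in the bipartite case the volume of a large
ball is a polynomial in its radius. The main tool is an extension of Dickson's
lemma from $\Z^n$ to all these graphs.
\end{abstract}

\section{Introduction}

A lower bound on the Ricci curvature of a Riemannian manifold restricts its
topology, and first of all its fundamental group. If the manifold is compact
and has nonnegative Ricci curvature, then this group is virtually abelian, by
the splitting theorem of Cheeger and Gromoll \cite{CG}. The noncompact case is
very different. Milnor \cite{Milnor} conjectured in 1968 that the fundamental
group of a complete manifold with nonnegative Ricci curvature is finitely
generated. Wei \cite{Wei} showed that it need not be virtually abelian, and
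Bru\`e, Naber and Semola \cite{BNS} finally disproved the conjecture. In this
paper we ask the same questions about graphs. We begin with an account of
what is known.

Ollivier \cite{Ollivier} defined Ricci curvature for Markov chains by means of
optimal transportation. We use the variant $\kappa$ for graphs due to Lin, Lu
and Yau \cite{LLY}. A graph is {\em Ricci-flat} if $\kappa=0$ on all edges, and
{\em nonnegatively curved} if $\kappa\geq 0$ on all edges. Ricci-flat graphs
were introduced in \cite{LLY2}, in order to study a discrete form of Yau's
conjecture that Calabi-Yau manifolds of a given dimension have finitely many
topological types. They have been classified when the girth is at least five
\cite{LLY2, Erratum} and when the maximum degree is at most four \cite{BLY}.
See \cite{HLYY} for a partial result in girth four.

Several general theorems on nonnegatively curved graphs of bounded degree have
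been found recently. Salez \cite{Salez} proved that they do not form expander
families. Brena, Hutchcroft and M\"unch \cite{BHM} proved polynomial volume
growth in the transitive and quasi-transitive cases. Together with the work of
Brena and Bru\`e \cite{BB}, this shows that a finitely generated group has a
nonnegatively curved Cayley graph if and only if it is virtually abelian.
Hehl and M\"unch \cite{HM} bounded the first Betti number of a finite
nonnegatively curved graph by half its minimum degree. These results concern
graphs that are finite, or finite up to symmetry, and they correspond to the
compact case above. Without such an assumption, Bai, Cheng and Hua \cite{BCH}
and Ding, Liu and Zhou \cite{DLZ} proved a polynomial upper bound for the
volume of balls. Such a bound does not decide Milnor's question, since it also
holds for the manifolds of \cite{BNS, Wei}.

All our graphs are simple and connected, and have at least two vertices. We
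write $d_{\min}$ and $d_{\max}$ for the minimum and maximum degree. The
curvature of an edge depends on the cycles of length at most five through it.
Accordingly, let $\widehat G$ be the $2$-complex obtained from $G$ by attaching
a disc along each such cycle, and put $\pi_1(G):=\pi_1(\widehat G)$. For
instance, the square grid is simply connected, and $\pi_1(C_n)=\Z$ for
$n\geq 6$. Our main result is the following.

\begin{theorem}\label{t1}
Let $G$ be a finite or infinite nonnegatively curved graph of bounded degree.
\begin{enumerate}
\item The group $\pi_1(G)$ is finitely generated, and it has a subgroup of
finite index isomorphic to $\Z^k$ with $k\leq d_{\min}/2$.
\item If all edges at some vertex have positive curvature, then $\pi_1(G)$ is
finite.
\end{enumerate}
Conversely, every finitely generated virtually abelian group is the
fundamental group of a finite regular Ricci-flat graph with girth $4$.
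\end{theorem}

The bound on $k$ is attained by the Cartesian product of $k$ copies of $C_6$.
A finitely generated virtually abelian group, divided by its largest finite
normal subgroup, is a crystallographic group. By Bieberbach's theorem there are
finitely many crystallographic groups in each dimension. This gives a
finiteness statement in the direction of Yau's conjecture.

\begin{corollary}\label{c1}
For each $d$ there is a finite list of groups with the following property. If
$G$ is a nonnegatively curved graph of bounded degree with $d_{\min}\leq d$,
then the quotient of $\pi_1(G)$ by its largest finite normal subgroup is on
the list.
\end{corollary}

We do not prove that the order of this finite subgroup is bounded in terms of
$d_{\max}$. So the full analogue of Yau's conjecture is not settled here.

Our second result goes beyond an upper bound for the volume and finds its exact
order of growth. Fix a vertex $o$ and let $V_r$ be the set of vertices at
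distance $r$ from $o$.

\begin{theorem}\label{t2}
Let $G$ be an infinite nonnegatively curved graph of bounded degree with girth
at least $4$. There are an integer $k\geq 1$ and constants $c_1,c_2>0$,
depending on $G$ and $o$, such that
$$c_1r^{k-1}\leq |V_r|\leq c_2r^{k-1}\qquad\mbox{for all } r\geq 1.$$
If $G$ is bipartite, then the volume $\sum_{x\in V_r}d_x$ is equal to a
polynomial in $r$ for all large $r$.
\end{theorem}

Hence balls grow like $r^k$, and the integer $k$ does not depend on $o$. For
bipartite Cayley graphs of abelian groups, the last assertion is a case of
Khovanskii's theorem on sumsets \cite{Kh}. No symmetry is assumed in Theorem
\ref{t2}. We leave open whether its first assertion holds for graphs with
triangles.

Both theorems come from the following property of geodesics.

\begin{theorem}\label{t3}
Let $G$ be a nonnegatively curved graph of bounded degree and let $o$ be a
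vertex. In every infinite sequence of vertices $z_1,z_2,\ldots$ there are
indices $i<j$ such that $z_i$ lies on a shortest path from $o$ to $z_j$.
\end{theorem}

For the lattice $\Z^n$ this is Dickson's lemma \cite{Dickson}, the
combinatorial core of the Hilbert basis theorem. It has no Riemannian
counterpart, as it fails already in the Euclidean plane.

Section 2 contains the definitions and four lemmas. We prove Theorem \ref{t3}
in section 3, items 1 and 2 of Theorem \ref{t1} in section 4, and Theorem
\ref{t2} in section 5. In section 6 we construct Ricci-flat graphs with a given
fundamental group, which completes the proof of Theorem \ref{t1}.

\section{Notations and Lemmas}

Let $G=(V,E)$ be a graph with distance $d(x,y)$. The set of neighbors of $x$ is
$\Gamma(x)$, and $d_x=|\Gamma(x)|$. For $0\leq\alpha<1$, the measure
$m_x^\alpha$ has mass $\alpha$ at $x$ and mass $(1-\alpha)/d_x$ at each
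neighbor of $x$. The transportation distance $W(m_1,m_2)$ is the least expected
distance in a coupling of $m_1$ and $m_2$. The curvature of an edge $xy$ is
$$\kappa(x,y)=\lim_{\alpha\to 1}\frac{1-W(m_x^\alpha,m_y^\alpha)}{1-\alpha}.$$
For a function $g$ on $V$ and a set $U\subseteq V$, we write
$$\Delta g(x)=\frac{1}{d_x}\sum_{y\in\Gamma(x)}\bigl(g(y)-g(x)\bigr),\qquad
p(x,U)=\frac{|\Gamma(x)\cap U|}{d_x}.$$
The first lemma is the easy half of a formula of M\"unch and Wojciechowski
\cite{MW}.

\begin{lemma}\label{l1}
If $g$ is $1$-Lipschitz and $xy$ is an edge with $g(y)=g(x)+1$, then
$\kappa(x,y)\leq \Delta g(x)-\Delta g(y)$.
\end{lemma}
{\bf Proof:} Since $g$ is $1$-Lipschitz,
$$W(m_x^\alpha,m_y^\alpha)\geq \sum_v g(v)[m_y^\alpha(v)-m_x^\alpha(v)]
=1+(1-\alpha)\bigl(\Delta g(y)-\Delta g(x)\bigr).$$
Now use the definition of $\kappa$. \hfill $\square$

\medskip
A $1$-Lipschitz function $u$ defines a partial order on $V$:
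$$x\preceq y \quad\mbox{if}\quad u(y)-u(x)=d(x,y).$$
If $x\preceq y$, then $u$ increases by $1$ along each edge of any shortest path
from $x$ to $y$. So all vertices of the path lie between $x$ and $y$ in this
order. A set $U$ is an {\em up-set} if $x\in U$ and $x\preceq y$ imply
$y\in U$. The complement of an up-set is a {\em down-set}. We write
$U(x)=\{y\colon x\preceq y\}$. The test function in the next proof is the one
used by Bai, Cheng and Hua \cite[Lemma 3.2]{BCH} when $u$ is a distance
function.

\begin{lemma}\label{l2}
Let $G$ be nonnegatively curved. Let $u$ be a $1$-Lipschitz function with
values in $\epsilon\Z$, where $1/\epsilon$ is a positive integer, and let $U$
be an up-set for its order. If $x\preceq y$ and $y\notin U$, then
$$-1\leq \Delta u(y)-\epsilon\, p(y,U)\leq \Delta u(x)-\epsilon\, p(x,U)\leq 1.$$
\end{lemma}
{\bf Proof:} Put $g=u-\epsilon\one_U$. Consider an edge $vw$ with $v\notin U$
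and $w\in U$. As $U$ is an up-set, $u(w)-u(v)\neq -1$. Hence
$-1+\epsilon\leq u(w)-u(v)\leq 1$, and $|g(w)-g(v)|\leq 1$. On every other edge
$g$ and $u$ have the same increment. Thus $g$ is $1$-Lipschitz, and
$|\Delta g|\leq 1$.

A shortest path from $x$ to $y$ avoids $U$, so $g$ increases by $1$ along each
of its edges. Lemma \ref{l1} gives $\Delta g(y)\leq\Delta g(x)$. Finally,
$\Delta g=\Delta u-\epsilon\,p(\cdot,U)$ outside $U$. \hfill $\square$

\begin{lemma}[see \cite{BCH, DLZ}]\label{l3}
In a nonnegatively curved graph of bounded degree, a ball of radius $r\geq 1$
has at most $Cr^N$ vertices, where $C$ and $N$ depend only on $d_{\max}$.
\end{lemma}

\begin{lemma}\label{l4}
Let $X\to G$ be a covering of graphs such that all closed walks of length at
most $5$ in $G$ lift to closed walks. Then each edge of $X$ has the same
curvature as its image.
\end{lemma}
{\bf Proof:} Let $xy$ be an edge of $X$. Take $v\in\Gamma(x)\cup\{x\}$ and
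$w\in\Gamma(y)\cup\{y\}$. Then $d(v,w)\leq 3$. The distance between the images
of $v$ and $w$ is at most $d(v,w)$. Suppose that it is smaller. A shortest path
between the images has length at most $2$. Together with the image of the walk
through $v,x,y,w$, it forms a closed walk of length at most $5$. This walk
lifts to a closed walk, so $X$ contains a walk from $v$ to $w$ shorter than
$d(v,w)$, which is absurd. Therefore the two transportation problems have the
same masses and the same costs. \hfill $\square$

\section{Proof of Theorem \ref{t3}}

In this section and in section 5 we use the order defined by $f(x)=d(o,x)$.
Thus $x\preceq y$ means that $x$ is on a shortest path from $o$ to $y$, and
Lemma \ref{l2} applies with $\epsilon=1$.

\medskip\noindent
{\bf Proof of Theorem \ref{t3}:} Call an infinite sequence $z_1,z_2,\ldots$
{\em bad} if there are no $i<j$ with $z_i\preceq z_j$. Suppose that a bad
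sequence exists. Following Nash-Williams \cite{NW}, we choose a minimal one.
Once $z_1,\ldots,z_{n-1}$ are chosen, we take $z_n$ with $f(z_n)$ as small as
possible, subject to the condition that some bad sequence begins with
$z_1,\ldots,z_n$. The resulting sequence is bad. In particular no $z_i$ equals
$o$. So each $z_i$ has a neighbor $y_i$ with $f(y_i)=f(z_i)-1$.

No subsequence $y_{i_1},y_{i_2},\ldots$ is bad. Otherwise the sequence
$$z_1,\ldots,z_{i_1-1},y_{i_1},y_{i_2},\ldots$$
would be bad as well, because $z_j\preceq y_{i_m}$ implies
$z_j\preceq z_{i_m}$. This would contradict the choice of $z_{i_1}$.

Color a pair $i<j$ according to whether $y_i\preceq y_j$. By Ramsey's theorem
and the last paragraph, we can pass to a subsequence in which
$$y_1\preceq y_2\preceq y_3\preceq\cdots.$$
The corresponding sequence $z_1,z_2,\ldots$ is still bad. Define
$$U_n=U(z_1)\cup\cdots\cup U(z_n),\qquad t_n=\Delta f(y_n)-p(y_n,U_n).$$
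We have $y_n\notin U_n$. Indeed $f(y_n)<f(z_n)$, and $z_i\preceq y_n$ with $i<n$
would give $z_i\preceq z_n$. Moreover, the neighbor $z_{n+1}$ of $y_{n+1}$ lies
in $U_{n+1}\setminus U_n$. Applying Lemma \ref{l2} to $U_n$ and
$y_n\preceq y_{n+1}$, we obtain
$$t_{n+1}\leq \Delta f(y_{n+1})-p(y_{n+1},U_n)-\frac{1}{d_{\max}}
\leq t_n-\frac{1}{d_{\max}}.$$
But Lemma \ref{l2} also gives $|t_n|\leq 1$ for all $n$. This is a
contradiction. \hfill $\square$

\begin{corollary}\label{c2}
Under the assumptions of Theorem \ref{t3}, every set of vertices has finitely
many minimal elements, and every nonempty family of down-sets has a member that
is minimal under inclusion.
\end{corollary}
{\bf Proof:} Infinitely many minimal elements would form a bad sequence. If
$D_1\supsetneq D_2\supsetneq\cdots$ were down-sets, then any vertices
$z_i\in D_i\setminus D_{i+1}$ would form a bad sequence. \hfill $\square$

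\section{Proof of Theorem \ref{t1}}

Let $X$ be the $1$-skeleton of the universal cover of $\widehat G$. After
backtracks are removed, a closed walk of length at most $5$ in $G$ is either
trivial or a cycle. So it lifts to a closed walk in $X$. By Lemma \ref{l4}, the
graph $X$ is nonnegatively curved, and it has the same degrees as $G$. The
group $H=\pi_1(G)$ acts freely on $X$ by automorphisms. We use nothing else
about $H$. Fix any vertex $o$ of $X$ and put $|h|=d(o,ho)$. Then
$|h^{-1}|=|h|$ and $|hh'|\leq |h|+|h'|$. Items 1 and 2 follow from three
claims.

\medskip\noindent
{\bf Claim a:} Every subgroup $K$ of $H$ has a finite subset $S$, not
containing $1$, such that each $h\in K$ can be written as
\begin{equation}\label{eq:word}
h=s_1s_2\cdots s_m,\qquad s_j\in S,\qquad |h|=|s_1|+\cdots+|s_m|.
\end{equation}

Order $X$ by the distance from $o$. Let $S$ consist of the $s\in K$ for which
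$so$ is a minimal element of $Ko\setminus\{o\}$. These elements play the role
of Gromov's short generators \cite{Gromov78}. By Corollary \ref{c2}, the set
$S$ is finite. For $h\neq 1$ there is an $s\in S$ with $so\preceq ho$, and
then $|s^{-1}h|=d(so,ho)=|h|-|s|$. Induction on $|h|$ proves Claim a.

\medskip\noindent
{\bf Claim b:} The group $H$ is finitely generated and virtually abelian.

Finite generation is Claim a with $K=H$. An element of word length $n$ moves
$o$ by $O(n)$, and the action is free. So $H$ has polynomial growth by Lemma
\ref{l3}. By Gromov's theorem \cite{Gromov81}, a finitely generated group of
polynomial growth has a nilpotent subgroup of finite index. Passing to a
further subgroup of finite index, we get a torsion-free nilpotent group $H_0$.

Suppose that $H_0$ is not abelian. Take $a$ in its second center but not in its
center, and take $b\in H_0$ with $c:=[a,b]\neq 1$. Then $c$ is central in $H_0$
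and has infinite order. From $c^{n^2}=[a^n,b^n]$ we get
$$|c^{n^2}|\leq 2n(|a|+|b|).$$
Now apply Claim a to $K=\langle c\rangle$. There is an $M$ such that every
element of $S$ is $c^j$ with $|j|\leq M$. So the expression \eqref{eq:word} for
$c^{n^2}$ has at least $n^2/M$ factors, and $|c^{n^2}|\geq n^2/M$. The two
bounds are incompatible for large $n$. Claim b is proved.

\medskip\noindent
{\bf Claim c:} Suppose that $H$ has a subgroup $A\cong\Z^k$ with $k\geq 1$. Then
$d_o\geq 2k$, and some edge at $o$ has curvature $0$.

We identify $A$ with $\Z^k\subset\R^k$ and write it additively. Take the set
$S$ of Claim a for $A$, and enlarge it so that $S=-S$. Let $P$ be the convex
hull of the points $s/|s|$ with $s\in S$. This is a centrally symmetric
rational polytope of dimension $k$. By \eqref{eq:word}, every linear function
$\eta$ with $\eta\leq 1$ on $P$ satisfies
\begin{equation}\label{eq:eta}
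\eta(a)\leq |a|\qquad\mbox{for all } a\in A.
\end{equation}
Choose faces $\emptyset=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_k$ of $P$,
where $F_k$ is a facet. Let $\xi$ be the linear function equal to $1$ on $F_k$.
It has rational coefficients, and $\xi\leq 1$ on $P$. Define
$$u(x)=\inf_{a\in A}\bigl(\xi(a)+d(ao,x)\bigr).$$
By \eqref{eq:eta} applied to $-a$, we have $u(x)\geq -d(o,x)$. The function $u$
is $1$-Lipschitz, its values are rational with a common denominator, and
$$u(ax)=u(x)+\xi(a).$$
For the rest of this proof, $\preceq$ is the order defined by $u$. Both this
order and the function $\Delta u$ are invariant under $A$.

Let $M_i$ be the set of all finite sums of elements $s\in S$ with
$s/|s|\in F_i$. The empty sum is allowed, so $M_0=\{0\}$. For $c\in M_i$, the
triangle inequality gives $|c|\leq\xi(c)$, and hence $|c|=\xi(c)$. It follows
that $ao\preceq (a+c)o$ for all $a\in A$. Put
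\begin{align*}
D_i&=\{x\colon x\preceq co \mbox{ for some } c\in M_i\},\\
U_i&=\{x\colon (-c)o\preceq x \mbox{ for some } c\in M_i\},
\end{align*}
and $Z_i=D_i\cap U_i$. These sets increase with $i$. Each $D_i$ is a down-set,
each $U_i$ is an up-set, and both are invariant under $M_i$ and $-M_i$. For
$0\leq i<k$ define
$$Y_i^+=(U_i\cap D_{i+1})\setminus D_i,\qquad
Y_i^-=(D_i\cap U_{i+1})\setminus U_i.$$
They are disjoint subsets of $Z_{i+1}\setminus Z_i$. So we have $2k$ pairwise
disjoint sets, and it suffices to find a neighbor of $o$ in each of them.
Replacing $u,\xi,F_i$ by $-u,-\xi,-F_i$ reverses the order, exchanges $D_i$
with $U_i$, and preserves all the properties listed above. Hence we need only
consider $Y_i^+$.

We first show that $p(\cdot,Y_i^+)$ is constant on $Z_i$. Let $x\in Z_i$, say
$(-c)o\preceq x\preceq c'o$ with $c,c'\in M_i$. Lemma \ref{l2} with the empty
up-set gives
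$$\Delta u(o)=\Delta u(c'o)\leq\Delta u(x)\leq\Delta u((-c)o)=\Delta u(o).$$
Let $U$ be either $U_i\setminus D_i$ or $U_i\setminus D_{i+1}$. It is an
up-set, it is disjoint from $D_i$, and it is invariant under $\pm M_i$. As
$\Delta u$ has the same value at the three vertices, Lemma \ref{l2} now gives
$$p(o,U)=p((-c)o,U)\leq p(x,U)\leq p(c'o,U)=p(o,U).$$
The second choice of $U$ is contained in the first, and their difference is
$Y_i^+$. Thus $p(x,Y_i^+)=p(o,Y_i^+)$.

Next we show that this constant is positive. Choose $s\in S$ with
$s/|s|\in F_{i+1}\setminus F_i$. Let $\eta$ be a linear function such that
$\eta\leq 1$ on $P$, with equality exactly on $F_i$. (For $i=0$ take $\eta=0$.)
For every $c\in M_i$ we have, by \eqref{eq:eta},
$$|c|\leq \eta(c)=\eta(s)+\eta(c-s)<|s|+|c-s|.$$
The relation $so\preceq co$ would say that $|c-s|=\xi(c)-\xi(s)=|c|-|s|$. Hence
$so\notin D_i$. A shortest path from $o$ to $so$ lies in $U_i\cap D_{i+1}$. It
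starts in $D_i$ and ends outside $D_i$. So it has an edge from $Z_i$ to
$Y_i^+$, as required. This proves $d_o\geq 2k$.

Finally, add the inequalities of Lemma \ref{l1} for $u$ along the same path.
The sum of the curvatures of its edges is at most
$\Delta u(o)-\Delta u(so)=0$. So its first edge has curvature $0$. Claim c is
proved.

\medskip
The vertex $o$ was arbitrary. Taking it above a vertex of minimum degree gives
item 1. Taking it above a vertex whose edges all have positive curvature gives
$k=0$, which is item 2. \hfill $\square$

\section{Proof of Theorem \ref{t2}}

We return to the order defined by $f(x)=d(o,x)$. The neighbors of $x\in V_r$ in
$V_{r+1}$ and in $V_{r-1}$ are its {\em upper} and {\em lower} neighbors. Let
$D$ be a down-set and $x\in D$. Write $n_D^+(x)$ for the number of upper
neighbors of $x$ in $D$, and $n^-(x)$ for the number of lower neighbors of $x$.
The lower neighbors all lie in $D$. Define
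$$\theta_D(x)=\frac{n_D^+(x)-n^-(x)}{d_x}\quad\mbox{for } x\in D,$$
and $\theta_D=0$ outside $D$. The girth is used only in the next lemma.

\begin{lemma}\label{l5}
Let $G$ be nonnegatively curved and triangle-free. If $x\preceq y$ and $y$ lies
in the down-set $D$, then $\theta_D(y)\leq\theta_D(x)$.
\end{lemma}
{\bf Proof:} We may assume that $y$ is an upper neighbor of $x$. Let $U$ be the
union of the sets $U(z)$, where $z$ runs over the upper neighbors of $x$
outside $D$. Then $U\cap D=\emptyset$ and
$$\Delta f(x)-p(x,U)=\theta_D(x).$$
We have $f\geq f(y)$ on $U$, with equality only at neighbors of $x$. These are
not adjacent to $y$, as there are no triangles. So every neighbor of $y$ in $U$
is an upper neighbor outside $D$, and
$$\Delta f(y)-p(y,U)\geq\theta_D(y).$$
Now apply Lemma \ref{l2}. \hfill $\square$

\medskip\noindent
{\bf Proof of Theorem \ref{t2}:} Call a function on $V$ {\em tame} if it is a
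finite linear combination of indicator functions of down-sets. Sums and
products of tame functions are tame. Each $\theta_D$ is tame, because it takes
finitely many values and the sets $\{x\in D\colon\theta_D(x)\geq t\}$ are
down-sets by Lemma \ref{l5}. If $G$ is bipartite, then $n_V^+(x)+n^-(x)=d_x$,
so $n^-(x)/d_x=(1-\theta_V(x))/2$ is tame as well.

Call a nonnegative sequence {\em good} if, for large $r$, it either vanishes or
lies between two positive multiples of $r^j$ for some integer $j\geq 0$. When
$G$ is bipartite, we require in addition that it be equal to a polynomial for
large $r$. Nonnegative linear combinations of good sequences are good. We will
prove that
$$\varphi[r]:=\sum_{x\in V_r}d_x\varphi(x)$$
is good for every tame $\varphi\geq 0$. The theorem is the case $\varphi=1$,
since no $V_r$ is empty. The proof is a Noetherian induction, modeled on the
usual one for Hilbert polynomials.

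Suppose that there is a counterexample. By Corollary \ref{c2}, there is a
minimal down-set $D$ containing the support of a counterexample $\varphi$.
Clearly $D$ is infinite.

\medskip\noindent
{\bf Claim a:} Any two vertices $x,y\in D$ have a common upper bound in $D$.

If not, then $D$ is the union of the smaller down-sets $D_1=D\setminus U(x)$
and $D_2=D\setminus U(y)$. We can write
$\varphi=\varphi\one_{D_1}+\varphi\one_{D\setminus D_1}$. The two terms are
tame and nonnegative, with supports in $D_1$ and $D_2$. By the minimality of
$D$, the sequence $\varphi[r]$ is good, a contradiction.

\medskip\noindent
{\bf Claim b:} Given finitely many tame functions, there is a vertex $x_0\neq o$
of $D$ such that all of them are constant on $C:=D\cap U(x_0)$.

These functions involve finitely many down-sets. For each one that does not
contain $D$, choose a vertex of $D$ outside it. By Claim a, there is an
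$x_0\neq o$ in $D$ above all the chosen vertices. Then each of the down-sets
either contains $C$ or is disjoint from $C$. This proves Claim b.

\medskip
Apply Claim b to $\varphi$ and $\theta_D$, and also to $n^-(x)/d_x$ if $G$ is
bipartite. Let $\theta$ be the value of $\theta_D$ on $C$. The set
$D'=D\setminus C$ is a down-set smaller than $D$, and $\varphi$ is the sum of
$\varphi\one_{D'}$ and a nonnegative multiple of $\one_C$. So we reach a
contradiction once we show that $v_r:=\one_C[r]$ is good.

Let $a_r$ be the number of edges between $C\cap V_r$ and $C\cap V_{r+1}$. Let
$b_r$ be the number of edges between $D'\cap V_r$ and $C\cap V_{r+1}$. Then
$b_r=\psi[r]$ for the nonnegative tame function
$\psi=(\theta_D-\theta_{D'})\one_{D'}$. Hence $b_r$ is good. Counting edges, we
have
\begin{equation}\label{eq:count}
\sum_{x\in C\cap V_r}n_D^+(x)=a_r,\qquad
\sum_{x\in C\cap V_r}n^-(x)=a_{r-1}+b_{r-1},
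\end{equation}
and therefore
\begin{equation}\label{eq:flux}
\theta v_r=a_r-a_{r-1}-b_{r-1}.
\end{equation}
By Claim a, a maximal element of $D$ would lie above all of $D$, which is
impossible as $D$ is infinite. So every vertex of $C$ has an upper neighbor in
$C$. Consequently
$$0<v_r/d_{\max}\leq a_r\leq v_r\qquad\mbox{for } r\geq f(x_0).$$
There are three cases.

\medskip
{\bf Case 1:} $\theta>0$. By \eqref{eq:flux}, we have $a_r\geq a_{r-1}$ and then
$a_r\geq(1+\theta)a_{r-1}$. This exponential growth contradicts Lemma \ref{l3}.

{\bf Case 2:} $\theta=0$. Then $a_r=a_{r-1}+b_{r-1}$. If $b_r$ vanishes for
large $r$, then $a_r$ is eventually a positive constant. If $b_r$ has order
$r^j$, then $a_r$ has order $r^{j+1}$. In both cases $v_r$ has the same order
as $a_r$.

{\bf Case 3:} $\theta<0$. Then $(1+|\theta|)a_r\leq a_{r-1}+b_{r-1}$. Since
$a_r\geq 1$ for large $r$, the sequence $b_r$ cannot vanish eventually. So it
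has order $r^j$ for some $j$. Iterating the inequality gives $a_r=O(r^j)$. On
the other hand, $v_r\geq b_{r-1}$. Thus $v_r$ has order $r^j$.

\medskip
It remains to show that $v_r$ is eventually a polynomial when $G$ is bipartite.
In this case $n^-(x)/d_x$ is a rational constant $\beta>0$ on $C$, and
$n_D^+(x)/d_x$ is the rational constant $\alpha=\beta+\theta$. We have
$0<\alpha\leq\beta$, since Case 1 does not occur. Equation \eqref{eq:count}
becomes
$$\beta v_r=\alpha v_{r-1}+b_{r-1}.$$
For large $r$, the integer sequence $b_r$ is a polynomial, necessarily with
rational coefficients. If $\alpha=\beta$, summation shows that $v_r$ is
eventually a polynomial. If $\alpha<\beta$, the recurrence has a polynomial
solution $w(r)$ with rational coefficients, and $v_r-w(r)$ is a constant
multiple of $(\alpha/\beta)^r$ for large $r$. This difference tends to $0$ and
has bounded denominators. So it vanishes, and $v_r$ is good. \hfill $\square$

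\section{Ricci-flat graphs with a given fundamental group}

We now prove the converse part of Theorem \ref{t1}. For a group $K$ with a
symmetric generating set $\Sigma$, the graph $\Cayley(K,\Sigma)$ joins $x$ to
$x\sigma$ for each $\sigma\in\Sigma$. The following fact is well known (see
\cite{BHM}).

\begin{lemma}\label{l6}
If $\Sigma$ is finite, closed under conjugation, and does not contain $1$, then
$\Cayley(K,\Sigma)$ is nonnegatively curved.
\end{lemma}
{\bf Proof:} Right multiplication by $\sigma$ moves each vertex to a neighbor.
Since $\Sigma\sigma=\sigma\Sigma$, it carries $m_x^\alpha$ to
$m_{x\sigma}^\alpha$. \hfill $\square$

\medskip
Lemma \ref{l6} only gives $\kappa\geq 0$. To make the curvature vanish without
enlarging the fundamental group, we use a finite group of quaternions. Let
$$T=\Bigl\{\frac{1+e}{\sqrt2}\colon e=\pm{\bf i},\pm{\bf j},\pm{\bf k}\Bigr\}.$$
This set generates the binary octahedral group $O$ of order $48$. It is a
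single conjugacy class of $O$, and $T=T^{-1}$. Its elements act on the cube as
quarter turns, which are odd permutations of the four diagonals. So the
$6$-regular graph $Y=\Cayley(O,T)$ is bipartite. Direct multiplication shows
that, for $t,t_1,t_2\in T$,
\begin{equation}\label{eq:mid}
t_1t_2=t^2\quad\mbox{only if}\quad t_1=t_2=t.
\end{equation}

Let $J$ be the group with generators $T$ whose relations are all the words in
$T$ of length at most $4$ that are trivial in $O$. It maps onto $O$. The
relations include the rules for inverting and conjugating generators, so $T$ is
a symmetric conjugacy class of $J$. Hence the center of $J$ has finite index,
and $[J,J]$ is finite by Schur's theorem. The group $J/[J,J]$ is generated by
one element equal to its inverse. Therefore $J$ is finite.

We say that a symmetric generating set $S$ of a group $K$ is {\em short} if the
words in $S$ of length at most $4$ that are trivial in $K$ form a set of
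defining relations.

\begin{theorem}\label{t4}
Let $S$ be a finite short generating set of $K$ which contains $1$ and is closed
under conjugation. Then $X=\Cayley(K\times J,S\times T)$ is bipartite and
Ricci-flat, and $\pi_1(X)$ is trivial.
\end{theorem}
{\bf Proof:} Since $1\in S$, the set $S\times T$ generates $K\times J$. Lemma
\ref{l6} gives $\kappa\geq 0$. The projection $\rho\colon X\to Y$ maps edges to
edges, so $X$ is bipartite. It also satisfies
$\Delta(g\circ\rho)=(\Delta g)\circ\rho$ for every function $g$ on $Y$.

Consider the edge from the identity to $(s,t)$, and let $g=-d_Y(\cdot,t^2)$.
Then $g(1)=-2$ and $g(t)=-1$. By \eqref{eq:mid}, each of the vertices $1$ and
$t$ has exactly one neighbor that is closer to $t^2$. The other five neighbors
are farther from $t^2$, because $Y$ is bipartite. Thus
$\Delta g(1)=\Delta g(t)$. Lemma \ref{l1}, applied to $g\circ\rho$, shows that
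the edge has curvature at most $0$. Every edge is a translate of such an edge.
Hence $X$ is Ricci-flat.

For the last assertion it suffices to show that $S\times T$ is short. Let $\Pi$
be the group with generators $[s,t]$, for $(s,t)\in S\times T$, whose relations
are the words of length at most $4$ that are trivial in $K\times J$. The
elements $\hat t=[1,t]$ satisfy the defining relations of $J$. The relations of
$\Pi$ also show that
$$\hat s:=[s,t][1,t^{-1}]=[1,t^{-1}][s,t]$$
is well defined and does not depend on $t$. So
$\hat s\hat t=[s,t]=\hat t\hat s$, and $\hat 1=1$. If $s_1s_2s_3s_4=1$ in $K$,
then
$$\hat s_1\hat s_2\hat s_3\hat s_4=[s_1,t][s_2,t^{-1}][s_3,t][s_4,t^{-1}]=1.$$
Since $1\in S$, this covers the shorter relations of $K$ too. We obtain a
homomorphism $K\times J\to\Pi$ which is inverse to the natural map
$\Pi\to K\times J$. \hfill $\square$

\medskip\noindent
{\bf Proof of the converse in Theorem \ref{t1}:} Let $H$ be finitely generated
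and virtually abelian. Choose a normal subgroup $A\cong\Z^k$ of finite index
$q$. The group $Q=H/A$ acts linearly on $\Z^k$ by conjugation. We write $\bar h$
for the image of $h$ in $Q$. Choose coset representatives $r_z$, $z\in Q$, and
define
$$\tau(h)=\sum_{z\in Q} h\,r_z\,r_{\bar hz}^{-1}\in A,$$
where the sum is taken in $A$. Then $\tau(hh')=\tau(h)+\bar h\tau(h')$, and
$\tau(a)=qa$ for $a\in A$.

Give $\R^k$ a $Q$-invariant inner product, and let $S_1$ be the set of lattice
points in the ball of radius $R$ about $0$. Any sufficiently long vector can be
shortened by adding or subtracting a standard basis vector. So for large $R$,
the set $S_1$ contains the standard basis, and each of its points is joined to
$0$ by standard unit steps within $S_1$. Relations of length $3$ then express
every generator in terms of the basis, and commutators have length $4$. Thus
$S_1$ is a short generating set of $\Z^k$.

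Let $n=12q$. Embed $Q$ in the symmetric group $\Sym_n$ by taking $12$ copies of
its regular action. The set $S_2$ of all transpositions is short. Indeed, the
rules for inverting and conjugating transpositions express them all by adjacent
ones, and imply the Coxeter relations. Hence $S=S_1\cup S_2$ is a short
generating set of $K=\Z^k\times\Sym_n$. It contains the identity and is closed
under conjugation. Let $X$ be the graph of Theorem \ref{t4}.

For a positive integer $N$, let $H$ act on the vertex set
$\Z^k\times\Sym_n\times J$ by
$$h(v,\pi,j)=\bigl(\bar hv+N\tau(h),\ \bar h\pi,\ j\bigr).$$
This is an action by automorphisms of $X$, as $Q$ preserves $S_1$. It has
finitely many orbits. We check that every $h\neq 1$ moves every vertex by a
distance of at least $6$, provided that $N$ is large. If $h\notin A$, then
$\pi^{-1}\bar h\pi$ has no fixed point, so it is not a product of fewer than
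$n/2\geq 6$ transpositions. If $h\in A$, then $h$ translates the first
coordinate by $Nqh$, and this vector is longer than $5R$ for large $N$.

It follows that $G=X/H$ is a finite regular simple graph, and that closed walks
of length at most $5$ in $G$ lift to closed walks in $X$. By Lemma \ref{l4},
the graph $G$ is Ricci-flat. The map $\widehat X\to\widehat G$ is a universal
covering with deck group $H$, so $\pi_1(G)\cong H$. Finally, $G$ is bipartite
because $H$ fixes the last coordinate. It contains a $4$-cycle, since for
$s\in S_2$ the vertices $(1,1)$ and $(s,1)$ of $X$ have the six common
neighbors $(1,t)$, $t\in T$. So $G$ has girth $4$. \hfill $\square$

\end{document}
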